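# An Analytical Study of Coulomb Interaction Effects on Shot Noise at 2D Hopping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of hopping in disordered 2D conductors indicate that the Fano factor falls with conductor length as $L^{-\alpha}$, with $\alpha\approx0.76$ without Coulomb interaction and $\alpha\approx1$ with it. We derive the length dependence analytically, by combining exact identities with a renormalization-group treatment of the long-wavelength dynamics. Without interaction, the exponent $\alpha_0$ stays below unity in arbitrarily long conductors, but it is not universal: $\alpha_0=1-\lambda+O(\lambda^2)$. The parameter $\lambda$ measures how the random local currents depend on the Fermi level. It labels a line of fixed points that persists to all orders. At high electric fields $E$, where the theory follows from the hopping rates by a controlled expansion, $1-\alpha_0\propto E^{-3/2}$. Coulomb interaction of any strength $\chi$ gives $F=L_c/L$ beyond the screening length, with $L_c\propto\chi^{-(1-\alpha_0)}$ at $\chi\to0$.

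## 1. Introduction

Average characteristics of hopping transport are largely understood [1]. Less is known about its shot noise, whose suppression is needed for quasi-continuous charge transfer [2]. Kinkhabwala, Sverdlov and Likharev [3] found numerically that Coulomb interaction changes the power law of this suppression. The purpose of this paper is to derive both power laws and the crossover between them. We first recall the relevant earlier results.

### 1.1. Shot Noise Suppression

The Fano factor is $F=S_I/2e\langle I\rangle$, where the spectral density $S_I$ is taken on its low-frequency plateau, above any $1/f$ component. Numerical results for long conductors have been fitted by

$$F=(L_c/L)^{\alpha}.\tag{1}$$

Independent sections in series would give $\alpha=1$, but uniform 1D chains may have $\alpha=1/2$ [4]. For disordered 2D conductors without Coulomb interaction, simulations gave $\alpha=0.85\pm0.07$ [5] and later $0.76\pm0.08$ [6]. The latter value came from fitting one universal curve to the data for all fields. With substantial interaction, $\alpha$ was indistinguishable from 1 [3].

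Experiments [7] confirm the suppression but do not resolve these differences. To our knowledge, it has remained open whether $\alpha<1$ survives at $L\to\infty$, what determines its value, and how strong the interaction must be to change it.

### 1.2. Driven Diffusion and Random Drifts

In uniform 2D driven lattice gases, the dependence of the mean current on density makes the diffusivity grow as $(\ln t)^{2/3}$ [8]. Quenched disorder has been added to such gases in Refs. [9]. We will see that in the model of Ref. [3] the mean current does not depend on density, so this mechanism is absent.

A closer problem is diffusion in a frozen random drift field. In 2D, a drift with short-range correlations is marginally irrelevant: its dimensionless strength decays as $1/\ln L$ [10, 11]. Continuously varying exponents are known for purely potential drifts, which have long-range correlations [11].

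These results suggest that $\alpha=0.76$ is a logarithmic correction to $\alpha=1$. We find otherwise. At hopping, the drift is generated by the steady state itself, and this stops the decay of its strength $\lambda$. Our main result is

$$\alpha=\begin{cases}\alpha_0=1-\lambda+O(\lambda^2), & L\ll r_s,\\ 1, & L\gg r_s,\end{cases}\tag{2}$$

where the screening length $r_s$ is infinite without interaction. Equation (20) gives the full crossover, and Eq. (33) gives $\alpha_0$ in terms of the microscopic model.

## 2. Model

We use the model of Ref. [3] at zero temperature. The conductor occupies $0<x<L$ between two electrodes. It is periodic in $y$, with width $W\gg L$, so that $F$ equals its disorder average. Sites are placed independently in space and energy with constant density $\nu_0$, and band edge effects are neglected. An electron hops from an occupied site $j$ to an empty site $k$ at the rate

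$$\gamma_{jk}=\frac g\hbar\,(\Delta U_{jk})_+\,e^{-r_{jk}/a},\qquad (u)_+\equiv\max(u,0).\tag{3}$$

Here $\Delta U_{jk}$ is $\varepsilon_j-\varepsilon_k+eE(x_k-x_j)$ plus the Coulomb energy released by the hop.

The interaction is $e^2/\kappa r$, supplemented by image charges in the electrodes. As an operator $U$ acting on a density $\sin(k_xx)e^{ik_yy}$, it is multiplication by $2\pi e^2/\kappa k$. The field scale and the interaction strength are

$$E_0=1/e\nu_0a^3,\qquad \chi=e^2\nu_0a/\kappa .\tag{4}$$

The ensemble of sites is invariant under

(i) a common shift of all energies,

(ii) a shift of energies linear in position (a statistical tilt symmetry, cf. Ref. [12]), and

(iii) the reflection $y\to-y$.

## 3. Results

The problem has three lengths: $L$, $r_s$, and the scale $\ell$ above which the conductor may be treated as a continuum. At high fields $\ell$ is a few $a$. At low fields it is the percolation cluster length.

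### 3.1. Long-Wavelength Equation

Let $n=\nu_0\mu$ be the excess electron density, where $\mu$ is the deviation of the local Fermi level from its linear profile. Above $\ell$,

$$\partial_tn+\nabla\cdot\mathbf J=0,\qquad J_i=J_0\delta_{ix}-D_i\partial_in-\frac{\sigma_i}{e^2}\partial_i(Un)+\xi_i(\mathbf r,n)+\zeta_i(\mathbf r,t),\tag{5}$$

with $n=0$ at the electrodes. Here $\sigma_i>0$ are the differential conductivities and $\boldsymbol\zeta$ is the Langevin source due to the hops. The term $\boldsymbol\xi$ is the frozen random part of the driven current. It depends on $n$ because a shift of the Fermi level brings different sites into play. In Sec. 3.4 we calculate the coefficients of Eq. (5) for $E\gg E_0$. At lower fields, Eq. (5) is the usual hydrodynamic assumption that charge is the only slow variable.

At $\chi=0$, symmetry (i) makes $J_0$ and $D_i$ independent of $n$, and makes $\boldsymbol\xi$ a stationary random function of $n$. Symmetry (ii) makes a gradient of $\mu$ equivalent to a change of field, so that $\sigma_i=e^2\nu_0D_i$ and $D_x/D_y=d\ln\langle I\rangle/d\ln E$. Symmetry (iii) makes all tensors diagonal. For the noise and for the drift $\mathbf v\equiv\partial\boldsymbol\xi/\partial n$, taken at fixed $n$, we write

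$$\langle\zeta_i\zeta_j'\rangle=s_i\delta_{ij}\delta(\mathbf r-\mathbf r')\delta(t-t'),\qquad \langle v_iv_j'\rangle=c_i\delta_{ij}\delta(\mathbf r-\mathbf r'),\tag{6}$$

and define

$$\lambda_i=\frac{c_i}{2\pi D_i\sqrt{D_xD_y}},\qquad\lambda=\sqrt{\lambda_x\lambda_y},\qquad L_0=\frac{s_x}{J_0}.\tag{7}$$

Power counting at $\chi=0$ shows that Eq. (5) is complete. In the disorder-averaged action, the static density and its response field are dimensionless. By charge conservation, the response field enters vertices only through its gradient. The only possible term with one gradient, an $n$-dependent mean current, is excluded by (i). The terms with two gradients are those kept above. Randomness of $D_i$ and $s_i$, higher cumulants of $\boldsymbol\xi$, and terms nonlinear in $\nabla n$ carry more gradients and are irrelevant.

To find the noise, we linearize Eq. (5) about the steady state and use a characteristic potential, as in Ref. [13]. Let $p$ solve

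$$\sum_i\Big(D_i\partial_i^2p+\frac{\sigma_i}{e^2}U\partial_i^2p+v_i\partial_ip\Big)=0,\qquad p|_{x=0}=0,\quad p|_{x=L}=1,\tag{8}$$

with $\mathbf v$ evaluated at the steady-state density. Multiplying the linearized continuity equation by $p$ and integrating by parts gives

$$\frac{\delta I}{e}+\partial_t\int p\,\delta n\,d^2r=\int\boldsymbol\zeta\cdot\nabla p\,d^2r .$$

The time derivative drops out at low frequency, so

$$F=\frac1{J_0W}\sum_is_i\int(\partial_ip)^2\,d^2r.\tag{9}$$

Write $p=x/L+\varphi$. The cross term in Eq. (9) vanishes, so $F\ge L_0/L$ and $\alpha\le1$. Equation (8) becomes $\Omega\varphi=\mathbf v\cdot\nabla p$, where

$$\Omega(\mathbf k)=\sum_i\Big(D_i+\frac{2\pi\sigma_i}{\kappa k}\Big)k_i^2 .\tag{10}$$

For weak interaction, $\Omega=(1+1/kr_s)\sum_iD_ik_i^2$ with $r_s=a/2\pi\chi$. To first order $\varphi=\Omega^{-1}v_x/L$. For either direction $i$ we then have, with logarithmic accuracy,

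$$D_iL^2\langle(\partial_i\varphi)^2\rangle=c_x\int\frac{d^2k}{(2\pi)^2}\frac{D_ik_i^2}{\Omega^2}=\frac12D_x\lambda_x\,l,\qquad l\equiv\ln\frac{\min(L,r_s)}{\ell}.\tag{11}$$

Summing these logarithms requires the statistics of $\mathbf v$ in the steady state. They differ from Eq. (6), because the steady-state density itself depends on $\boldsymbol\xi$.

### 3.2. DC Transport Characteristics

#### 3.2.1. Statistics of the Steady State

Set $\chi=0$ and discretize Eq. (5) on a square lattice of unit spacing, whose columns $x=0$ and $x=L$ are the electrodes. Each directed link $b=(\mathbf r\to\mathbf r')$ carries the flux $D_bn_{\mathbf r}+\eta_b(n_{\mathbf r})$, where $D_b$ is $D_x$ or $D_y$. The functions $\eta_b$ are independent, bounded and stationary in $n$. The slopes $w_b=D_b+\eta_b'$ are positive. Each bond has two links, so $c_i$ is twice the variance of $w_b$ for links along $i$. The fluxes increase with $n$, so the steady state is unique.

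Let $\nabla_bq=q(\mathbf r')-q(\mathbf r)$. Define the matrix $A$ on interior nodes by $(Aq)(\mathbf r)=-\sum_{b\text{ from }\mathbf r}w_b\nabla_bq$. Equation (8) becomes $Ap=0$, with the same boundary values. The transpose of $A$ is the Jacobian of the net outflows from the nodes with respect to $n$. Uniqueness therefore gives

$$1=\int\prod_{\mathbf r}dn_{\mathbf r}\;\det A\,\prod_{\mathbf r}\delta(\text{net outflow from }\mathbf r).$$

This is the Kac–Rice representation, also used by Parisi and Sourlas [14].

Multiply the integrand by any function $O(w)$ and average at fixed $n$. By stationarity, each pair $\eta_b(n_{\mathbf r}),\eta_b'(n_{\mathbf r})$ may be replaced by $\eta_b(0),\eta_b'(0)$. Then $n$ remains only in the linear terms $D_bn_{\mathbf r}$ inside the delta functions. Its integral is $1/\det A_0$, where $A_0$ is $A$ at $w_b=D_b$. The steady-state average is thus exactly

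$$\langle O\rangle=\overline{O\det A}\,/\det A_0 ,\tag{12}$$

where the bar averages over *independent* $w_b$. Only the distribution of the slopes enters.

Define the transmissions

$$P_+=\sum_{b\text{ from }x=0}w_b\,p(\mathbf r'),\qquad P_-=\sum_{b\text{ from }x=L}w_b\,[1-p(\mathbf r')].$$

Small density shifts in the left and right electrodes change the current by $e(P_+\delta n_L-P_-\delta n_R)$.

Each $w_b$ enters at most one row of $A$. By Cramer's rule, $\det A$, $p\det A$ and $P_\pm\det A$ are therefore affine in each $w_b$. Their bar averages are obtained by setting $w_b=D_b$, which gives

$$\langle p\rangle=x/L,\qquad\langle P_\pm\rangle=D_xW/L .\tag{13}$$

Hence the $D_i$ are not renormalized.

#### 3.2.2. Line of Fixed Points

The response to a common shift of both electrodes is $P=P_+-P_-$. To first order $P=L^{-1}\int v_x\,d^2r$. The quantity $c_x(L)\equiv(L/W)\langle P^2\rangle$ is therefore the effective drift strength at scale $L$.

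Higher cumulants of $w_b$ are irrelevant, so we may choose its distribution for convenience. We take the gamma distribution with mean $D_b$ and variance $\theta_bD_b$, where $\theta_b$ is $\theta_x$ or $\theta_y$. (Gamma rates are known to simplify random walks in independent environments [15].) Then $c_i=2\theta_iD_i$ and $\lambda_i=\theta_i/\pi\sqrt{D_xD_y}$, and integration by parts gives

$$\overline{(w_b-D_b)O}=\theta_b\,\overline{w_b\,\partial O/\partial w_b}.$$

We need three facts.

First, $Ap=0$ gives $P=\sum_bw_b\nabla_bp$, where the sum includes links leaving the electrodes. Opposite links cancel in $\sum_bD_b\nabla_bp$, so $P=\sum_b(w_b-D_b)\nabla_bp$.

Second, with $A^{-1}$ extended by zero to the electrodes,

$$\frac{\partial\ln\det A}{\partial w_b}=A^{-1}_{\mathbf r\mathbf r}-A^{-1}_{\mathbf r'\mathbf r},\qquad\frac{\partial p(\mathbf r'')}{\partial w_b}=A^{-1}_{\mathbf r''\mathbf r}\nabla_bp .\tag{14}$$

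It follows that the product $\det A\;\nabla_bp$ does not depend on $w_b$.

Third, let $m$ solve the linearized steady-state equations with $m=1$ on both electrodes. Flux conservation gives $P=\sum_bm_{\mathbf r}w_b\nabla_bq$ for every $q$ with the same boundary values as $p$. At $q=p$ this sum is stationary under interior variations of both $m$ and $q$. Hence $\partial P/\partial w_b=m_{\mathbf r}\nabla_bp$.

Substitute the first fact for one factor in $\langle P^2\rangle$ and integrate by parts in Eq. (12). By the second fact, the derivative acts only on the other factor $P$. The third then gives

$$\langle P^2\rangle=\sum_b\theta_b\big\langle m_{\mathbf r}w_b(\nabla_bp)^2\big\rangle .\tag{15}$$

Next use $(\nabla_bp)^2=\nabla_b(p^2)-2p(\mathbf r)\nabla_bp$. The third fact with $q=p^2$, together with $Ap=0$, yields

$$\sum_bm_{\mathbf r}w_b(\nabla_bp)^2=P+2P_-=P_++P_- .\tag{16}$$

Combining Eqs. (13), (15) and (16), we obtain an identity valid for any size and any disorder strength:

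$$c_x(L)=c_x+(\theta_y-\theta_x)\,\frac LW\sum_{b\parallel y}\big\langle m_{\mathbf r}w_b(\nabla_bp)^2\big\rangle .\tag{17}$$

To lowest order we may set $m=1$ and $w_b=D_y$ in the sum. Equation (11) then gives $c_x(L)=c_x[1+(\lambda_y-\lambda_x)l/2]$. The bulk flow of $c_y$ follows by interchanging the axes, so

$$\frac{d\lambda_x}{dl}=\frac12\lambda_x(\lambda_y-\lambda_x),\qquad\frac{d\lambda_y}{dl}=\frac12\lambda_y(\lambda_x-\lambda_y).\tag{18}$$

The product $\lambda_x\lambda_y$ is conserved, and both couplings approach the value $\lambda$ of Eq. (7).

For $\theta_x=\theta_y$, Eq. (17) gives $c_x(L)=c_x$ exactly. Therefore *every point of the line $\lambda_x=\lambda_y$ is a fixed point to all orders.* The only difference from the problem of Refs. [10, 11], where the coupling decays, is the determinant in Eq. (12). A similar exact marginality occurs in projective supersymmetric sigma models [16], which suggested this calculation.

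Higher orders do not spoil Eq. (18) even when the initial couplings are very unequal. If $\theta_x=0$, then $p=x/L$ and $c_x(L)=0$, so the flow of each $\lambda_i$ contains a factor $\lambda_i$. Thus $d\ln(\lambda_x\lambda_y)/dl$ is of second order in the couplings, and it vanishes on the fixed line. Integrated along Eq. (18), it changes $\lambda$ by a relative amount $O(\lambda_x+\lambda_y)$.

### 3.3. Current Fluctuations

#### 3.3.1. Negligible Coulomb Interaction

Let $\tau_i=s_i/D_i$. Substitution of Eq. (11) into Eq. (9), and of its counterpart with the axes interchanged, gives

$$\frac{d\tau_i}{dl}=\frac12\lambda_i(\tau_x+\tau_y).\tag{19}$$

Equations (18) and (19) can be solved in closed form. Symbols without an argument now denote initial values. Define

$$u_i(l)=\cosh\frac{\lambda l}2+\frac{\lambda_i}{\lambda}\sinh\frac{\lambda l}2 ,$$

so that $2u_x'=\lambda_xu_y$ and $2u_y'=\lambda_yu_x$. Substitution shows that $\lambda_i(l)=2u_i'/u_i$ solves Eq. (18). The sum of Eqs. (19) then gives $\tau_x(l)+\tau_y(l)=(\tau_x+\tau_y)u_xu_y$. One more integration yields

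$$F=\frac{L_0}{L}\left[1+\frac{\lambda_x}{2}\Big(1+\frac{\tau_y}{\tau_x}\Big)\int_0^l\Big(\cosh\frac{\lambda l'}2+\frac{\lambda_y}{\lambda}\sinh\frac{\lambda l'}2\Big)^2dl'\right].\tag{20}$$

This sums the leading logarithms. At $\chi=0$ we have $l=\ln(L/\ell)$, and the bracket grows as $L^\lambda$. Equation (1) therefore holds asymptotically, with

$$\alpha_0=1-\lambda+O(\lambda^2).\tag{21}$$

Higher orders shift the exponent. They cannot turn the power into a logarithm, because $\lambda$ does not flow.

#### 3.3.2. Strong Disorder

At low fields the couplings need not be small. Two exact inequalities for the network of Sec. 3.2 cover this case.

By Eq. (12), the noise is a sum of bar averages of $(\det A\;\nabla_{b_0}p)^2/\det A$. As a function of any single $w_b$, this is the square of an affine function divided by a positive affine function, so it is convex. Replace the rates one at a time by $D_b+t(w_b-D_b)$, with $0<t<1$. By Jensen's inequality, no replacement increases the average.

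The noise of a strongly disordered network is thus at least that of a weakly disordered one, to which Eq. (21) applies. Hence $\alpha_0<1$ at any disorder strength, provided that $c_x,c_y>0$.

The failure of the $1/L$ law can also be checked without the renormalization group. Assume that the rates have finite third moments. Fix a rightward link $b_0$ in the middle third of the sample. Let $b$ run over the rightward links within $L/10$ of it, and let $\rho_b$ be 2 plus their distance from $b_0$. The affine property used for Eq. (13) gives, for $b\neq b'$,

$$\mathrm{cov}(w_b,L\nabla_{b_0}p)=\frac{c_x}2a_b,\qquad\mathrm{cov}(w_b,w_{b'})=\frac{c_x^2}4\frac{\partial^2\ln\det A}{\partial w_b\partial w_{b'}},$$

where $a_b=L\,\partial(\nabla_{b_0}p)/\partial w_b$ and all derivatives are taken at $A=A_0$.

By Eq. (14), $a_b$ is a gradient of the ordinary lattice Green's function, that is, a dipole potential of size $1/\rho_b$. The second covariance is a product of two such gradients. It is therefore bounded by a constant times the inverse square of the distance between $b$ and $b'$.

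Consider the variable $\sum_ba_bw_b/\ln\rho_b$. Its covariance with $L\nabla_{b_0}p$ is proportional to $\sum_ba_b^2/\ln\rho_b\propto\ln\ln L$. In its variance, pairs with $\rho_b$ and $\rho_{b'}$ within a factor of 2 contribute $O(\sum_b1/\rho_b^2\ln\rho_b)=O(\ln\ln L)$. All other pairs contribute $O(\sum_b1/\rho_b^2\ln^2\rho_b)=O(1)$. The Cauchy–Schwarz inequality and Eq. (9) now give

$$LF\ge\text{const}\times\ln\ln L,\qquad\text{const}>0.\tag{22}$$

This is much weaker than Eq. (21), but it involves no expansion.

#### 3.3.3. Finite Coulomb Interaction

For $\chi>0$, Eq. (10) gives $\Omega\ge v_Mk$, where $v_M=2\pi\min_i\sigma_i/\kappa$ is the velocity of charge spreading.

Iterate the steady-state equation $n=-\Omega^{-1}\nabla\cdot\boldsymbol\xi(\mathbf r,n)$ together with $\nabla\varphi=\nabla\Omega^{-1}(\mathbf v\cdot\nabla p)$. Every propagator comes with one gradient, and $k/\Omega\le1/v_M$. All momenta are bounded by $1/\ell$. Every term in the disorder expansion of $LF$ therefore has a finite limit at $L\to\infty$, so $\alpha=1$ to all orders.

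For a bounded drift, $|\mathbf v|\le qv_M$ with $q<1$, no expansion is needed. In the $L^2$ norm, $\|\nabla\varphi\|\le q\|\nabla p\|$, while $\|\nabla p\|^2=W/L+\|\nabla\varphi\|^2$. For every sample and every $L$, Eq. (9) then gives

$$\frac{L_0}L\le F\le\frac{L_0}L\left[1+\frac{\max_is_i}{s_x}\,\frac{q^2}{1-q^2}\right].\tag{23}$$

Beyond $r_s$, a random part $\delta\sigma$ of the conductivity is as important as $\mathbf v$. It enters through the operator $e^{-2}\nabla\Omega^{-1}U\nabla\cdot$, whose norm is at most $1/\min_i\sigma_i$. Both arguments thus remain valid, with $q$ increased by $\max|\delta\sigma|/\min_i\sigma_i$.

For weak interaction, the flow of Sec. 3.3.1 proceeds up to $r_s$ and stops there. Equation (20) with $l=\ln(r_s/\ell)$ gives

$$F=\frac{L_c}L\quad(L\gg r_s),\qquad L_c\propto L_0\Big(\frac{r_s}\ell\Big)^{1-\alpha_0}\propto\chi^{-(1-\alpha_0)}\quad(\chi\to0).\tag{24}$$

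There is no threshold value of $\chi$. For $\chi=0.5$, the value used in Ref. [3], the estimate $r_s\approx0.3a$ is shorter than one hop. No anomalous range of lengths is left, in agreement with the observed $\alpha\approx1$.

### 3.4. High Electric Fields

We now obtain the coefficients of Eq. (5) from Eq. (3), using $N=E/E_0$ as a large parameter. We measure length in $a$, energy in $eEa$ and time in $\hbar/gNeEa$, and write $z=(\mathbf r,\varepsilon)$. The sites have density $N$. The hopping rate is $\gamma(z,z')/N$, where $\gamma=e^{-|\mathbf r'-\mathbf r|}(\varepsilon-\varepsilon'+x'-x)_+$.

Each site is weakly coupled to about $N$ others, so occupation numbers factorize up to corrections of order $1/N$. The Coulomb energy of a pair is of order $\chi/N$, so at leading order only the Hartree term of Eq. (5) remains. For mean occupations $f$ and $f'$, the net flux between two sites is $Q/N$, where

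$$Q(z,z')=\gamma(z,z')f(1-f')-\gamma(z',z)f'(1-f).\tag{25}$$

#### 3.4.1. Uniform State

The uniform state obeys $\int Q\,dz'=0$. This is the master equation examined in Ref. [6], where it reproduced the simulated effective temperature at $E\gtrsim0.3E_0$.

Write $f(\varepsilon)=\mathrm{Prob}(X>\varepsilon)$ for a symmetric random variable $X$. Let $Y$ be the $x$ component of an independent vector with density $e^{-r}/2\pi$, so that $\mathsf EY^2=3$ and $\mathsf EY^4=45$. With $Z=X+Y$, a site is filled at the rate $\pi\mathsf E(Z-\varepsilon)_+^2$ and emptied at the rate $\pi\mathsf E(\varepsilon-Z)_+^2$. Hence

$$f(\varepsilon)=\frac{\mathsf E(Z-\varepsilon)_+^2}{\varepsilon^2+\mathsf EZ^2}.\tag{26}$$

The right side defines a new symmetric variable $\tilde X$. Dropping $\mathsf EZ^2$ from the denominator gives

$$\mathsf E|\tilde X|^k\le\frac{2\,\mathsf E|Z|^k}{(k-1)(k-2)} .$$

For $k\ge4$ the prefactor is less than 1. By Minkowski's inequality, the map $X\to\tilde X$ preserves a compact convex set of distributions with all moments bounded. Schauder's theorem then gives a solution of Eq. (26) with rapidly decaying tails.

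The mean flux is $J_0=N\int d\varepsilon\,dz'\,\gamma f(1-f')(x'-x)=Nd$. With $X'$ an independent copy of $X$,

$$d=\frac\pi3\,\mathsf E\big[Y(X-X'+Y)_+^3\big]=\frac{3\pi}2\big(5+2\,\mathsf EX^2\big).\tag{27}$$

In ordinary units $J_0\propto E^3$, so symmetry (ii) gives $D_x=3d$ and $D_y=d$.

#### 3.4.2. Noise Sources

According to the linearized Eq. (25), an added electron jumps at the rate

$$K(z,z')=\gamma(z,z')(1-f')+\gamma(z',z)f'.$$

Its mean velocity depends on its energy, but $x+\psi(\varepsilon)$ has no drift if

$$\psi=\beta\Big(\frac12-f\Big),\qquad\beta=\frac{3}{\int f(1-f)\,d\varepsilon}.\tag{28}$$

To check this, note that $K$ is $e^{-|\mathbf r'-\mathbf r|}|\varepsilon+x'-x-\varepsilon'|$ times the probability that $\varepsilon'$ lies between $X$ and $\varepsilon+x'-x$. The drift of $x$ is therefore $\pi\mathsf E[Y(\varepsilon+Y-X)^2]=6\pi\varepsilon$.

Put $\Psi(\varepsilon)=(\beta/4)\,\mathsf E[(\varepsilon-X)|\varepsilon-X|]$, so that $\Psi''=\psi$ and $\mathsf E\Psi'(X)=3$. Taylor's formula with integral remainder gives the drift of $\psi$ as

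$$2\pi\Big[\mathsf E\Psi(\varepsilon+Y)-\varepsilon\,\mathsf E\Psi'(X)-\tfrac12(\varepsilon^2+\mathsf EZ^2)\,\psi\Big].$$

The first and last terms cancel by Eq. (26), leaving $-6\pi\varepsilon$ as required.

A hop, together with the relaxation that follows it, thus displaces charge by $\Delta=x'-x+\psi(\varepsilon')-\psi(\varepsilon)$. Summing over the Poisson sources of the individual hops, we get

$$s_x=N\!\int\! d\varepsilon\,dz'\,\gamma f(1-f')\,\Delta^2,\qquad s_y=N\!\int\! d\varepsilon\,dz'\,\gamma f(1-f')\,(y'-y)^2.\tag{29}$$

In particular, $L_0$ is a field-independent multiple of $a$.

#### 3.4.3. Random Drift and the Exponent

An extra site of energy $\varepsilon$ adds $h(\varepsilon-\mu)$ to $\int J_x\,d^2r$, where $h=\int Q\,\Delta\,dz'$. The sites are Poisson distributed and $n=N\mu$, so

$$c_x=\frac{C_x}N,\qquad C_x=\int\Big(\frac{dh}{d\varepsilon}\Big)^2d\varepsilon .\tag{30}$$

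The $\psi$ terms drop out of $\int h\,d\varepsilon$ by stationarity, leaving $\int h\,d\varepsilon=2d$. Since $h$ vanishes at $\varepsilon\to\pm\infty$, we have $C_x>0$.

By symmetry (iii), a single site produces no net transverse current, so $c_y$ first arises from pairs of sites. Write the site density as $N[1+\delta(z)]$, and let $f_1$ be the first-order change of occupation:

$$\int\big[K(z,z')f_1(z)-K(z',z)f_1(z')\big]dz'=-\int Q(z,z')\,\delta(z')\,dz'.$$

Expand the transverse current $\frac N2\iint(1+\delta)(1+\delta')(y'-y)Q$ to second order. Terms whose perturbations all lie at one end of the hop vanish by reflection. What remains is

$$\int J_y\,d^2r=\frac N2\iint(y'-y)\Big\{Q\,\delta\delta'+2Kf_1\delta'-[\gamma(z,z')-\gamma(z',z)]f_1f_1'\Big\}\equiv\frac N2\iint h_2\,\delta\delta' ,\tag{31}$$

which defines a symmetric kernel $h_2(z,z')$. Taking the variance of the derivative with respect to $n$, we find

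$$c_y=\frac{C_y}{N^2},\qquad C_y=\frac12\int d\varepsilon\,dz'\,\Big(\frac{\partial h_2}{\partial\mu}\Big)^2 .\tag{32}$$

This integral converges at large separations. The only singular part of $f_1$ is the density mode, proportional to $k^{-1}df/d\varepsilon$, and Eq. (31) supplies a gradient for each such factor. The Fourier transform of $h_2$ is therefore bounded at $k\to0$.

The integral is also nonzero. The first term of $h_2$ has a kink at $\varepsilon'=\varepsilon+x'-x$, where its slope jumps by $(y'-y)e^{-|\mathbf r'-\mathbf r|}(f-f')$. This jump depends on $\mu$. The other terms cannot cancel it, because their kinks are smoothed by integration over an intermediate site. Hence $C_y>0$.

Both couplings are small at large $N$, so Eq. (21) applies. To leading order,

$$\alpha_0=1-\frac{\sqrt{C_xC_y}}{6\pi d^2}\left(\frac{E_0}E\right)^{3/2},\qquad E\gg E_0 ,\tag{33}$$

where $d$, $C_x$ and $C_y$ are positive pure numbers.

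The pure power law sets in only at $l\gtrsim1/\lambda$, which at high fields means extremely long conductors. In shorter ones, Eq. (20) predicts that $LF$ is linear in $\ln L$, with a relative slope proportional to $\lambda_x=C_xE_0/(6\sqrt3\,\pi d^2E)$.

## 4. Discussion

The change of exponent found numerically in Ref. [3] persists at $L\to\infty$. Without interaction, density fluctuations relax diffusively and modulate the frozen random currents. The strength of this coupling is the same on all large scales, so each scale multiplies the noise by the same factor. Coulomb interaction makes the relaxation faster beyond $r_s$ and ends the multiplication.

Two conclusions revise the earlier picture. First, there is no universal exponent near 0.76, since by Eq. (33) $\alpha_0$ depends on the field and tends to 1 at high fields. The values reported in Refs. [5] and [6] correspond to $\lambda\approx0.15$ and $\lambda\approx0.24$. Second, for weak interaction $L_c$ is not simply the percolation cluster length, since by Eq. (24) it diverges at $\chi\to0$.

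The theory can be tested without adjustable parameters. Equations (7), (13) and (21) relate the noise exponent to dc quantities. On the fixed line, to first order in $\lambda$,

$$1-\alpha_0=\frac{W}{2\pi L}\left(\frac{d\ln\langle I\rangle}{d\ln E}\right)^{1/2}\frac{\big\langle(\partial I/\partial\mu_L+\partial I/\partial\mu_R)^2\big\rangle}{\langle\partial I/\partial\mu_L\rangle^2}.\tag{34}$$

Here the electrode Fermi levels $\mu_{L,R}$ are varied at fixed site energies and field, and the averages run over samples.

The results differ in status. Equations (12)–(17), (22) and the convexity inequality are exact for the lattice form of Eq. (5), and Eq. (23) is exact for its linearized continuum form. Equations (20), (21), (24), (33) and (34) are perturbative renormalization-group results, not mathematical theorems. They are controlled by $E_0/E$ at high fields. In the variable-range hopping regime they rely on Eq. (5), and we have not calculated $\lambda$ there, so the number 0.76 itself is not derived.

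The result for $\chi=0$ also requires a constant density of states, as in Ref. [3]. Otherwise the mean current depends on density, which is the situation of Refs. [9]. Finally, we have treated any slow many-electron rearrangements as frozen. Our results therefore describe the shot noise plateau, and not the $1/f$ component observed below it.
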